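# Fast Convergence of Entropy for Hidden Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy rate of a hidden Markov process lies between two classical conditional entropies, one of which is informed of the initial state. These bounds are known to close exponentially fast under positivity, merging, or observability conditions. For an arbitrary model, the known rate is only $o(1/n)$. We show that they close exponentially fast for every finite model, with an exponent of optimal order in an observability constant. For irreducible models, we also show that the entropy rate is infinitely differentiable in the nonzero parameters, and that the Rényi entropy rate is real analytic in its order.

## I. Introduction

Hidden Markov processes are the standard model for sources and channel outputs with memory. Their entropy rate is the limit of lossless compression, and information rates of finite-state channels are combinations of such entropy rates. In this paper we show that the classical approximations to the entropy rate converge exponentially fast for every finite model.

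Blackwell [1] expressed the entropy rate as an integral against a measure that is rarely explicit. One therefore works with the bounds of Birch [2], [3, Section 4.5]. The upper bound is the entropy of a symbol given the $n$ symbols before it. The lower bound also conditions on the hidden state at the start of this window. Evaluating either one directly takes time exponential in $n$, so the *rate* at which they meet matters. The same rate governs how well a Markov chain of order $n$ approximates the process.

In 1962, Birch proved exponential convergence under a positivity condition. Later works weakened this condition or replaced it with others [4]–[9]; we review them in Section IV-A. To our knowledge, it has remained open whether any condition is needed.

Our approach comes from the work of Shuval and Tal on polar codes with memory [10]. They reveal the hidden states at the boundary of a block, and then argue in two stages. First, a boundary state carries a bounded amount of information, which yields convergence but not a fast rate. Second, a state-informed total variation parameter obeys a product inequality when two blocks are joined, which makes the convergence fast. We carry out both stages for prediction in place of polarization.

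The main result, Theorem 5, is that no condition is needed. The chain may be reducible or periodic, and its state need be neither recoverable nor forgotten. For the observable models treated by Golowich, Moitra, and Rohatgi [9], our bound also improves the alphabet-independent exponent from order $\gamma^4$ to the optimal order $\gamma^2$, where $\gamma$ is the observability constant.

Regularity is the subject of Section V. Han and Marcus [11] proved that the entropy rate is analytic in the model parameters under positivity assumptions, and showed that analyticity can fail without them. We prove that it is infinitely differentiable on every irreducible pattern of zeros (Theorem 9). Feng and Lau [12] proved that the pressure function of an irreducible family of nonnegative matrices is differentiable at positive orders. This function determines the Rényi entropy rate. We prove that it is real analytic there (Theorem 12).

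Several other ideas that we use have earlier sources. Qualitative merging of predictions is due to Blackwell and Dubins [13], and van Handel [14] connected it to observability. Passing from convergence to exponential convergence through the square root of an alternating form follows the treatment of quantum trajectories by Benoist, Fraas, Pautrat, and Pellegrini [15]. The square root of a divergence plays a related role in [9]. The merging words of Section V are a state-informed version of Kaijser's condition [7], and are close to the class-degree theory of factor codes [16], [17]. The transfer operator method follows [18], [19].

## II. Notation

Logarithms are in base $2$, and $\ln$ is the natural logarithm. We write $Y_j^k=(Y_j,\ldots,Y_k)$.

A *word* is a finite, possibly empty, string of output symbols. The length of $w$ is $|w|$, and $ww'$ is a concatenation.

Vectors in $\mathbb R^d$ are rows, except for the all-ones column $\mathbf 1$. The $a$th unit vector is $e_a$. The letters $C$ and $c$ denote positive constants that do not depend on the block length and may change from line to line.

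## III. Hidden Markov Processes

### A. Definition

A *model* consists of a state set $\{1,\ldots,d\}$, a finite alphabet $\mathcal Y$, nonnegative $d\times d$ matrices $M_y$, $y\in\mathcal Y$, whose sum is stochastic, and a stationary distribution $\pi$ of this sum. It defines a stationary process $(Y_j,S_j)$, $j\in\mathbb Z$. Given the past up to time $j-1$, with $S_{j-1}=a$, the probability that $(Y_j,S_j)=(y,b)$ is $M_y(a,b)$. Functions of Markov chains and Markov chains observed through memoryless noise are special cases.

The model is *irreducible* if $\sum_yM_y$ is irreducible. We assume this only in Section V.

For $w=y_1\cdots y_n$ and $x\in\mathbb R^d$, let
$$M_w=M_{y_1}\cdots M_{y_n},\qquad P_x(w)=xM_w\mathbf 1 .$$
We abbreviate $P_{e_a}$ to $P_a$. If $p$ is a probability vector, then $P_p$ is the law of the outputs when $S_0\sim p$. When $P_p(w)>0$, the law of the state after the output $w$ is $p_w=pM_w/P_p(w)$. Thus,
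$$P_p(ww')=P_p(w)P_{p_w}(w'),\qquad p_{ww'}=(p_w)_{w'}. \tag{1}$$

### B. State-Informed Entropies

Let $\mathcal H$ be the entropy rate of $(Y_j)$. Birch's bounds are
$$H_n=H(Y_{n+1}\mid Y_1^n),\qquad \hat H_n=H(Y_{n+1}\mid Y_1^n,S_0).$$
The first is non-increasing, the second is non-decreasing, and $\hat H_n\le\mathcal H\le H_n$. By the chain rule, their accumulated gap is
$$J_n\triangleq\sum_{j\ge n}(H_j-\hat H_j)=I(S_0;Y_{n+1}^\infty\mid Y_1^n)\le\log d. \tag{2}$$
Since the gap is monotone and summable, it is $o(1/n)$.

### C. Observability

Different state distributions may induce the same law on the outputs. We measure distances in a way that ignores such differences. Let
$$\mathcal N=\{\xi\in\mathbb R^d:\ P_\xi(w)=0\text{ for every word }w\}.$$
Every $\xi\in\mathcal N$ satisfies $\xi\mathbf 1=0$, and $\xi M_w\in\mathcal N$ for every $w$. Define the seminorms
$$\|x\|_*=\min_{\xi\in\mathcal N}\|x-\xi\|_1,\qquad \|x\|_{(k)}=\sum_{|w|=k}|P_x(w)|.$$

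**Definition 1 (Observability constant).** For $k\ge1$, let $\gamma_k$ be the largest $\gamma\in[0,1]$ such that $\|x\|_{(k)}\ge\gamma\|x\|_*$ whenever $x\mathbf 1=0$.

**Lemma 1.** *For every model, $\|x\|_{(k)}\le\|x\|_*\le\|x\|_1$ and $\gamma_d>0$.*

The proof is standard linear algebra, and is given in Appendix A.

### D. State-Informed Parameters

**Definition 2.** For probability vectors $p,q$, the *Bhattacharyya parameter* and the *residual variation* of a block of length $n$ are
$$Z_n(p,q)=\sum_{|w|=n}\sqrt{P_p(w)P_q(w)},$$
$$K_n(p,q)=\sum_{|w|=n}\sqrt{P_p(w)P_q(w)\,\|p_w-q_w\|_*}.$$
Words with $P_p(w)P_q(w)=0$ are omitted. We set $K_n=\sup_{p,q}K_n(p,q)$.

The residual variation is small when a typical block either tells the two boundary conditions apart or makes the difference between them irrelevant to the future. Since $Z_n(p,q)\le1$ and $\|p_w-q_w\|_*\le2$,
$$K_n\le\sqrt2. \tag{3}$$
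The next lemma, proved in Appendix A, allows us to work with $K_n$ in place of $J_n$.

**Lemma 2.** *For every model, $J_n\le\frac52\sqrt d\,K_n$.*

We also use two inequalities from [10, Lemma 1], specialized to a uniform bit. Let $Q,Q'$ be distributions and $B=\sum\sqrt{QQ'}$. Let $U$ be a uniform bit that selects which of them generates an observation $V$. Then
$$\|Q-Q'\|_1^2\le4(1-B^2)\le8(1-B),\qquad H(U\mid V)\ge B^2. \tag{4}$$

## IV. Fast Convergence for Hidden Markov Processes

In this section we prove the main result. We first show that the residual variation becomes small at some time. We then show that it is submultiplicative.

### A. Existing Convergence Results

Birch [2] treated functions of chains with positive transition probabilities. Hochwald and Jelenković [4] treated ergodic chains with positive emission probabilities. Travers and Crutchfield [5] treated unifilar models, in which the state and the output determine the next state. Travers [6] treated models in which any two states can reach a common state while emitting the same word. Shuval and Tal [8] obtained exponential forgetting of the state under Kaijser's condition [7]. Finally, [9] proves exponential stability of the filter when distinct state distributions induce distinct observation distributions.

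These conditions can all fail at once. For example, the state may have one component that is only ever permuted, such as the phase of a periodic clock, and another that moves randomly and is not observable.

### B. Weak Convergence of the Residual Variation

The following is the counterpart of (2) for a pair of boundary conditions.

**Lemma 3.** *Let $\gamma=\gamma_k>0$ and $m\ge1$. For any probability vectors $p,q$ there is a $j\le(m-1)k$ such that*
$$K_j(p,q)\le\left(\frac{8}{m\gamma^2}\right)^{1/4}.$$

*Proof:* For every $j$,
$$\begin{aligned}
Z_j(p,q)-Z_{j+k}(p,q)
&\overset{(a)}{=}\sum_{|w|=j}\sqrt{P_p(w)P_q(w)}\,\bigl(1-Z_k(p_w,q_w)\bigr)\\
&\overset{(b)}{\ge}\frac{\gamma^2}{8}\sum_{|w|=j}\sqrt{P_p(w)P_q(w)}\,\|p_w-q_w\|_*^2\\
&\overset{(c)}{\ge}\frac{\gamma^2}{8}K_j(p,q)^4 .
\end{aligned}$$
Here, (a) is by (1); (b) is by (4) and Definition 1; and (c) is by Hölder's inequality, as the weights $\sqrt{P_p(w)P_q(w)}$ sum to at most $1$.

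Sum over $j=0,k,\ldots,(m-1)k$. The left side telescopes to at most $1$. Hence one of the $m$ terms on the right is at most $1/m$. ∎

### C. Fast Convergence of the Entropy Bounds

The theorem rests on a product inequality for two adjacent blocks. We state it now and prove it after the theorem.

**Proposition 4.** *For every model, all probability vectors $p,q$, and all $n,m\ge0$,*
$$K_{n+m}(p,q)\le\sqrt2\,K_m\,K_n(p,q). \tag{5}$$

**Theorem 5.** *Consider any model. Choose $k$ such that $\gamma=\gamma_k>0$; the choice $k=d$ is always possible. Then, for all $n\ge0$,*
$$K_n\le3\cdot2^{-\gamma^2n/(2^{13}k)},\qquad J_n\le8\sqrt d\;2^{-\gamma^2n/(2^{13}k)}. \tag{6}$$
*In particular, each of*
$$H_n-\mathcal H,\qquad \mathcal H-\hat H_n,\qquad I(Y_{-\infty}^0;Y_{n+1}^\infty\mid Y_1^n)$$
*is at most $J_n$, and so decays exponentially in $n$.*

*Proof:* Let $m=\lceil2^{13}/\gamma^2\rceil$ and $n_0=(m-1)k$, so that $1\le n_0\le2^{13}k/\gamma^2$. Fix $p,q$. By Lemma 3, there is a $j\le n_0$ with $K_j(p,q)\le2^{-5/2}$. By (5) and (3),
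$$K_{n_0}(p,q)\le\sqrt2\,K_{n_0-j}K_j(p,q)\le2^{-3/2}.$$
This bound holds for all $p,q$, although $j$ may depend on them.

Set $\kappa_n=\sqrt2K_n$. We have shown that $\kappa_{n_0}\le1/2$. Moreover, $\kappa_{n+n'}\le\kappa_n\kappa_{n'}$ by (5), and $\kappa_n\le2$ by (3). Therefore
$$\kappa_n\le2\cdot2^{-\lfloor n/n_0\rfloor}\le4\cdot2^{-n/n_0}.$$
This gives the first bound in (6), and Lemma 2 gives the second.

The two entropy differences are at most $J_n$ by (2). The conditional mutual information is at most $J_n$ because $Y_{-\infty}^0$ and $Y_1^\infty$ are independent given $S_0$. ∎

*Proof of Proposition 4:* For $x,x'\in\mathbb R^d$, define
$$[x,x']=(x'\mathbf 1)\,x-(x\mathbf 1)\,x'.$$
This map is bilinear, $[x,x]=0$, and $[x,\xi]\in\mathcal N$ for $\xi\in\mathcal N$. Also,
$$K_m(p,q)=\sum_{|w|=m}\bigl\|[pM_w,qM_w]\bigr\|_*^{1/2}. \tag{7}$$
Indeed, if both probabilities are positive, the bracket equals $P_p(w)P_q(w)(p_w-q_w)$. Otherwise it is zero.

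Write $p-q=x+\xi$, where $\xi\in\mathcal N$ and $\|x\|_1=\|p-q\|_*$. Then $x\mathbf 1=0$. Splitting $x$ into its positive and negative parts gives $x=\delta(u-v)$, where $u,v$ are probability vectors and $\delta=\|p-q\|_*/2$. Hence $q=p-\delta u+\delta v-\xi$, and
$$[pM_w,qM_w]=-\delta[pM_w,uM_w]+\delta[pM_w,vM_w]-[pM_w,\xi M_w].$$
The last term lies in $\mathcal N$, so its seminorm is zero. By (7), the triangle inequality, and subadditivity of the square root,
$$K_m(p,q)\le\sqrt\delta\,\bigl(K_m(p,u)+K_m(p,v)\bigr)\le\sqrt2\,K_m\,\|p-q\|_*^{1/2}. \tag{8}$$

Now consider a block of length $n$ followed by one of length $m$. We have
$$\begin{aligned}
K_{n+m}(p,q)&\overset{(a)}{=}\sum_{|w|=n}\sqrt{P_p(w)P_q(w)}\;K_m(p_w,q_w)\\
&\overset{(b)}{\le}\sqrt2\,K_m\sum_{|w|=n}\sqrt{P_p(w)P_q(w)\,\|p_w-q_w\|_*}\\
&=\sqrt2\,K_m\,K_n(p,q),
\end{aligned}$$
where (a) is by (1), and (b) is (8) applied to $p_w,q_w$. ∎

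**Remark 1.** The order $\gamma^2$ in (6) is optimal. Let the state be a uniform bit that never changes, observed through a binary symmetric channel with crossover probability $(1-\gamma)/2$, where $0<\gamma<1$. Then $\gamma_1=\gamma$. The infinite output determines the state, so by (4),
$$J_n=H(S_0\mid Y_1^n)\ge(1-\gamma^2)^n.$$
We have not optimized the constant $2^{13}$.

**Remark 2.** For any fixed model, accuracy $\varepsilon$ is reached at $n=O(\log(1/\varepsilon))$. Direct evaluation of Birch's bounds thus certifies $\mathcal H$ to within $\varepsilon$ using a number of operations polynomial in $1/\varepsilon$. Also, the divergence rate from the process to its Markov approximation of order $n$ equals $H_n-\mathcal H$, so it is exponentially small. Appendix B extends the argument to controlled chains.

## V. Regularity of the Entropy Rates

The exponent in Theorem 5 may degenerate as the model varies. We now show that the state-informed bound $\hat H_n$ has a locally uniform exponent, and use the same mechanism to obtain regularity. All models in this section are irreducible.

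### A. Uniform Convergence of the State-Informed Entropy

The *support* of a model is $E=\{(a,y,b):M_y(a,b)>0\}$. For a set of states $A$, let
$$A\cdot w=\{b:\ M_w(a,b)>0\text{ for some }a\in A\},$$
and write $a\cdot w$ for $\{a\}\cdot w$. A nonempty set of the form $a\cdot w$ is called *reachable*. These are the sets of possible states for an observer who was told an earlier state. If $R$ is reachable, then $R\cdot w$ is reachable or empty.

**Definition 3.** A word $z$ *merges* $R$ if $R\cdot z\ne\emptyset$ and, for every $a\in R$, the set $a\cdot z$ is either empty or equal to $R\cdot z$.

A model need not have a word that merges all of its states. Reachable sets, however, can always be merged. The next two lemmas are proved in Appendix C.

**Lemma 6.** *There are a reachable set $T$ and an integer $\ell\ge1$, both depending only on $E$, such that for every reachable $R$ and every $a\in R$:*

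1. *some word $z$ satisfies $a\cdot z=R\cdot z=T$;*
2. *some word $z$ of length $\ell$ merges $R$ and satisfies $a\cdot z\ne\emptyset$.*

Let $\mu$ be the smallest positive entry of the matrices $M_y$, and let $\eta=\mu^\ell$. Suppose $R$ is reachable and $R\cdot w\neq\emptyset$. Cut $w$ into consecutive segments $z_1,z_2,\ldots$ of length $\ell$, leaving a shorter remainder. Put $R_0=R$ and $R_i=R_{i-1}\cdot z_i$. Define
$$\tau(R,w)=(1-\eta)^{|\{i:\ z_i\text{ merges }R_{i-1}\}|},$$
with the convention $0^0=1$.

**Lemma 7.** *Let $\tau=\tau(R,w)$. There are probability vectors $\nu$ and $\nu_a$ such that*
$$(e_a)_w=(1-\tau)\nu+\tau\nu_a$$
*for every $a\in R$ with $P_a(w)>0$.*

**Theorem 8.** *For every irreducible model and all $n\geq 0$,*
$$0\le\mathcal H-\hat H_n\le(1-\eta^2)^{\lfloor n/\ell\rfloor}\log d .$$

*Proof:* Fix $m\ge1$, and let $R=S_{-m}\cdot Y_{1-m}^0$. This is a reachable set that contains $S_0$. Then
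$$\begin{aligned}
\hat H_{n+m}-\hat H_n&\overset{(a)}{=}I(S_0;Y_{n+1}\mid Y_{1-m}^n,S_{-m})\\
&\overset{(b)}{\le}I(S_0;S_n\mid Y_{1-m}^n,S_{-m})\\
&\overset{(c)}{\le}\mathbb E[\tau(R,Y_1^n)]\log d .
\end{aligned}$$
Here, (a) is by stationarity and the Markov property, and (b) is by data processing. To see (c), fix the conditioning variables, with $Y_1^n=w$. The channel from $S_0$ to $S_n$ is then $a\mapsto(e_a)_w$. Apply Lemma 7 and convexity of mutual information in the channel.

At the start of segment $i$, the true state lies in $R_{i-1}$. By Lemma 6, given all earlier states and outputs, the segment merges $R_{i-1}$ with probability at least $\eta$. Hence
$$\mathbb E[\tau(R,Y_1^n)]\le(1-\eta^2)^{\lfloor n/\ell\rfloor}.$$
Letting $m\to\infty$ completes the proof. ∎

**Remark 3.** No such bound holds for $H_n$. Let two states alternate, and observe them through the channel of Remark 1. Flipping every second output recovers that example. As $\gamma\to0$, the support is fixed and $\mu$ stays bounded away from $0$, but the exponent of $H_n-\mathcal H$ tends to $0$.

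### B. Smoothness of the Entropy Rate

Let $\Theta_E$ be the set of models with a given irreducible support $E$. It is a relatively open convex subset of an affine space.

**Theorem 9.** *The entropy rate is infinitely differentiable on $\Theta_E$.*

*Proof:* Fix a closed cube $B\subset\Theta_E$ in affine coordinates. On $B$, all positive entries are at least some $\mu_0>0$. Let $g_n=\hat H_{n+1}-\hat H_n$, so that $\mathcal H=\hat H_0+\sum_{n\ge0}g_n$. By Theorem 8, there is a $\rho<1$ such that
$$\|g_n\|_{C^0(B)}\le C\rho^n. \tag{9}$$

Next, we bound derivatives. Let $|w|=n\geq1$ and $a\cdot w\ne\emptyset$. Then $P=P_a(w)$ is a sum of monomials of degree $n$ in the positive entries. Any partial derivative of order $j$ in these entries therefore satisfies $|\partial^jP|\le(n/\mu_0)^jP$.

By the chain rule, $|\partial^j\log P|\le C_jn^j$ for $j\ge1$. Also, $|\log P|\le n\log(1/\mu_0)$. Thus $|\partial^j(P\log P)|\le C_jn^{j+1}P$. Summing over $w$, we obtain
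$$\|H(Y_1^n\mid S_0=a)\|_{C^j(B)}\le C_jn^{j+1}.$$
The stationary distribution is smooth on $\Theta_E$, and
$$\hat H_n=\sum_a\pi_a\bigl(H(Y_1^{n+1}\mid S_0=a)-H(Y_1^n\mid S_0=a)\bigr).$$
It follows that
$$\|g_n\|_{C^{2j}(B)}\le C_j(n+2)^{2j+1}. \tag{10}$$

The interpolation inequality for derivatives on a cube [20] states that
$$\|g\|_{C^j(B)}\le C_{j}\,\|g\|_{C^0(B)}^{1/2}\|g\|_{C^{2j}(B)}^{1/2}.$$
By (9) and (10), the series $\sum_ng_n$ converges in $C^j(B)$ for every $j$. ∎

Smoothness cannot be replaced with analyticity. The following example belongs to the family with an unambiguous symbol studied in [11].

**Example 10.** For $t$ near $0$, let $r_1=e^t/2$ and $r_2=e^{-t}/2$. Let $q_i=\lambda/(2(1-r_i))$, where $\lambda=\lambda(t)$ makes $q_1+q_2=1$. Set
$$M_0=\operatorname{diag}(r_1,r_2),\qquad M_1(i,i')=(1-r_i)q_{i'}.$$
The support does not depend on $t$. The numbers of zeros between consecutive ones are i.i.d., with law $\lambda2^{-j}\cosh(jt)$, $j\geq0$. Their mean $L(t)$ is analytic, and
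$$(1+L)\,\mathcal H\ln2=-\ln\lambda+L\ln2-\lambda G(t),$$
where $G(t)=\sum_j2^{-j}\phi(jt)$ and $\phi(x)=\cosh x\,\ln\cosh x$.

Termwise differentiation shows that the $m$th Taylor coefficient of $G$ at $0$ is $\phi_m\sum_j2^{-j}j^m$, where $\phi_m$ is that of $\phi$. The function $\phi$ has a branch point at $i\pi/2$, so $\limsup|\phi_m|^{1/m}>0$. The sum is at least $(m/2)^m$. Hence the Taylor series of $G$ has radius zero, and $\mathcal H$ is not analytic at $t=0$.

### C. Analyticity of the Rényi Entropy Rate

For $\alpha>0$, the *pressure* is
$$\Lambda(\alpha)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}P_\pi(w)^\alpha .$$
The Rényi entropy rate of order $\alpha$ is $\Lambda(\alpha)/(1-\alpha)$.

Spectral methods for the pressure are available for strongly irreducible and proximal families of invertible matrices [18]. They are also available for nonnegative matrices that have no zero row or column and admit a strictly positive product [19]. We dispense with these assumptions by letting the operator act on the knowledge of a state-informed observer.

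For a reachable set $R$, let $\Delta_R$ be the simplex of probability vectors supported in $R$. Let $\Omega$ be the disjoint union of these simplices, with points $\omega=(x,R)$. If $P_x(w)>0$, let $\omega\cdot w=(x_w,R\cdot w)$.

Fix $0<\epsilon\le1$. For $f:\Omega\to\mathbb C$, let $[f]_\epsilon$ be the largest of its $\epsilon$-Hölder constants on the simplices, in the $\ell_1$ metric. Let $\mathcal B$ be the Banach space with norm $\|f\|=\sup|f|+[f]_\epsilon$. Define
$$(\mathcal L_sf)(\omega)=\sum_{y:\,P_x(y)>0}P_x(y)^sf(\omega\cdot y).$$
By (1), $\mathcal L_s^n$ is given by the same formula with a sum over words of length $n$. As in Section IV, we state the key proposition first and prove it after the theorem.

**Proposition 11.** *The map $s\mapsto\mathcal L_s$ is holomorphic from $\{\operatorname{Re}s>\epsilon\}$ to the bounded operators on $\mathcal B$. For real $\alpha>\epsilon$, the limit $\Lambda(\alpha)$ exists, and $2^{\Lambda(\alpha)}$ is an isolated, algebraically simple eigenvalue of $\mathcal L_\alpha$.*

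**Theorem 12.** *For every irreducible model, the pressure and the Rényi entropy rate are real analytic on $(0,\infty)$.*

*Proof:* Fix $\alpha_0>0$ and choose $\epsilon<\alpha_0$. An isolated, algebraically simple eigenvalue of a holomorphic family continues holomorphically, and nearby it is the only spectral point in a small disc [21, Chapter VII, §1.3]. Apply this to $2^{\Lambda(\alpha_0)}$, and call the continuation $\lambda(s)$.

The function $\Lambda$ is finite and convex, hence continuous. For real $\alpha$ near $\alpha_0$, the eigenvalue $2^{\Lambda(\alpha)}$ therefore lies in the disc, and so equals $\lambda(\alpha)$. Thus $\Lambda$ is analytic. Since $\Lambda(1)=0$, the singularity of $\Lambda(\alpha)/(1-\alpha)$ at $1$ is removable. ∎

*Proof of Proposition 11:* The proof has four steps.

*Step 1: One word.* Fix $R,w$ with $R\cdot w\ne\emptyset$, and let $\sigma=\sigma(R,w)=\max_{a\in R}P_a(w)$. Let $W$ be the set of vectors $x_w$ with $x\in\Delta_R$, and let $D$ be its diameter. Each $x_w$ is a convex combination of the $(e_a)_w$. By Lemma 7, $D\le2\tau(R,w)$.

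Take $x,x'\in\Delta_R$ with $P=P_x(w)\ge P'=P_{x'}(w)$, and let $\delta=\|x-x'\|_1$. Then $P\le\sigma$ and $P-P'\le\sigma\delta$. On $[0,1]$, the function $t\mapsto t^s$ is $\epsilon$-Hölder with constant $|s|/\epsilon$. Hence
$$|P^s-P'^s|\le(|s|/\epsilon)\,\sigma^{\operatorname{Re}s}\delta^\epsilon .$$
If $P'>0$, the weight vectors $(x_aP_a(w)/P)_a$ and $(x'_aP_a(w)/P')_a$ differ by at most $2\sigma\delta/P$ in $\ell_1$. Hence
$$\|x_w-x'_w\|_1\le D\sigma\delta/P .$$

For $g$ on $\Delta_{R\cdot w}$, let $F(x)=P_x(w)^sg(x_w)$, with $F(x)=0$ when $P_x(w)=0$. If $P'>0$, then
$$F(x)-F(x')=P^s\bigl(g(x_w)-g(x'_w)\bigr)+(P^s-P'^s)\,g(x'_w).$$
If $P'=0<P$, the difference is $(P^s-P'^s)g(x_w)$. Since $\operatorname{Re}s>\epsilon$, the bounds above give
$$\|F\|\le\Bigl(1+\frac{|s|}{\epsilon}\Bigr)\sigma^{\operatorname{Re}s}\Bigl(\sup_W|g|+D^\epsilon[g]_\epsilon\Bigr). \tag{11}$$
Thus $\mathcal L_s$ is bounded, locally uniformly in $s$. For fixed $f$ and $\omega$, the value $(\mathcal L_sf)(\omega)$ is holomorphic in $s$. Cauchy's formula, applied to values and to Hölder quotients, then gives holomorphy in operator norm.

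*Step 2: A positive eigenfunction.* Fix a real $\alpha>\epsilon$. Let
$$u_n=\mathcal L_\alpha^n1,\qquad V_n=\sum_a\sum_{|w|=n}P_a(w)^\alpha.$$
Since $P_x(w)\le\max_aP_a(w)$, we have $u_n\le V_n$.

Conversely, any $x$ has a coordinate of size at least $1/d$. By irreducibility, for each state $b$ there is a word $v$ of length $j<d$ such that $P_x(vw)\ge(\mu^d/d)P_b(w)$ for all $w$. Therefore
$$c\sum_{|w|=n}P_b(w)^\alpha\le u_{n+j}(\omega)\le(\sup u_j)\,u_n(\omega).$$
Summing over $b$ gives $u_n\ge cV_n$.

The sequence $\sup u_n$ is submultiplicative and $\inf u_n$ is supermultiplicative. By Fekete's lemma, they have a common growth rate $\lambda$, with $\inf u_n\le\lambda^n\le\sup u_n$. Consequently,
$$c\lambda^n\le u_n\le V_n\le C\lambda^n. \tag{12}$$
All $\pi_a$ are positive, so $V_n$ is comparable to $\sum_{|w|=n}P_\pi(w)^\alpha$. Hence $\Lambda(\alpha)$ exists and $\lambda=2^{\Lambda(\alpha)}$. By (11) and (12),
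$$\|\mathcal L_\alpha^n\|\le C\lambda^n. \tag{13}$$

The Cesàro averages of $\lambda^{-n}u_n$ are bounded in $\mathcal B$ and bounded below by $c$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to some $h\in\mathcal B$. This limit satisfies $h\ge c$ and $\mathcal L_\alpha h=\lambda h$.

*Step 3: Isolation.* The weights
$$Q(w\mid\omega)=\lambda^{-|w|}P_x(w)^\alpha\,\frac{h(\omega\cdot w)}{h(\omega)}$$
define a Markov chain on $\Omega$ that emits symbols. From any $(x,R)$, choose $a$ with $x_a\ge1/d$. The word in part 2 of Lemma 6 has $P_x(z)\ge\eta/d$. So each segment is a merging one with conditional $Q$-probability at least some $\eta'>0$. With $\kappa=1-\eta'\bigl(1-(1-\eta)^\epsilon\bigr)<1$,
$$\sum_{|w|=n}Q(w\mid\omega)\,\tau(R,w)^\epsilon\le\kappa^{\lfloor n/\ell\rfloor}. \tag{14}$$
Summing (14) over $\omega=(e_a,R)$, $a\in R$, gives
$$\sum_{|w|=n}\sigma(R,w)^\alpha\,\tau(R,w)^\epsilon\le C\lambda^n\kappa^{\lfloor n/\ell\rfloor}. \tag{15}$$

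For each pair $R,w$, fix a point $\omega_{R,w}\in W\subseteq\Delta_{R\cdot w}$. The operator
$$(\mathcal F_nf)(x,R)=\sum_{|w|=n}P_x(w)^\alpha f(\omega_{R,w})$$
has finite rank. Apply (11) to $g=f-f(\omega_{R,w})$, for which $\sup_W|g|\le D^\epsilon[f]_\epsilon$. By (15),
$$\|\mathcal L_\alpha^n-\mathcal F_n\|\le C\lambda^n\kappa^{\lfloor n/\ell\rfloor}.$$
The essential spectral radius is therefore less than $\lambda$. So $\lambda$ is an isolated eigenvalue of finite algebraic multiplicity.

*Step 4: Simplicity.* By (13), $\lambda$ has no nontrivial Jordan block. Suppose $\mathcal L_\alpha f=\lambda f$, where we may take $f$ real. Then $\psi=f/h$ is continuous, and for every $n$,
$$\psi(\omega)=\sum_{|w|=n}Q(w\mid\omega)\,\psi(\omega\cdot w).$$
Hence every word of positive probability takes maximizers of $\psi$ to maximizers, and minimizers to minimizers.

By part 1 of Lemma 6, there are a maximizer $(x,T)$ and a minimizer $(x',T)$ such that both $x$ and $x'$ have support exactly $T$. The same words have positive probability from these two points. By (14), such words can make $\tau(T,w)$ arbitrarily small, and $\|x_w-x'_w\|_1\le2\tau(T,w)$. Uniform continuity now gives $\max\psi=\min\psi$. Thus $f$ is a multiple of $h$. ∎

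**Remark 4.** Theorem 12 covers the full setting of [12]. Let $A_y$ be finitely many nonnegative matrices whose sum is irreducible, with Perron eigenvalue $\varrho>0$ and right eigenvector $v$. The matrices
$$M_y=\varrho^{-1}\operatorname{diag}(v)^{-1}A_y\operatorname{diag}(v)$$
form a model, and $\|A_w\|$ is comparable to $\varrho^{|w|}P_\pi(w)$. Hence $\lim_n\frac1n\log\sum_{|w|=n}\|A_w\|^\alpha$ is real analytic for $\alpha>0$.

## Appendix A. Auxiliary Proofs for Section III

*Proof of Lemma 1:* Each $P_a$ is a probability distribution on words of length $k$. Thus, for $\xi\in\mathcal N$,
$$\|x\|_{(k)}=\|x-\xi\|_{(k)}\le\|x-\xi\|_1 .$$
Minimizing over $\xi$ gives the first inequality. The second follows by taking $\xi=0$.

Let $\mathcal N_k=\{x:\|x\|_{(k)}=0\}$. Since $P_x(w)=\sum_yP_x(wy)$, these subspaces decrease with $k$. Moreover, $x\in\mathcal N_{k+1}$ if and only if $xM_y\in\mathcal N_k$ for all $y$. So the sequence is constant once two consecutive terms agree. As $\dim\mathcal N_0=d-1$, we have $\mathcal N_d=\mathcal N$.

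Both $\|\cdot\|_{(d)}$ and $\|\cdot\|_*$ are therefore norms on the finite-dimensional space $\mathbb R^d/\mathcal N$. They are equivalent, so $\gamma_d>0$. ∎

*Proof of Lemma 2:* Fix $m$ and condition on $Y_1^n=w$. Let $r_a=\pi_aP_a(w)/P_\pi(w)$. Let $Q$ be the conditional law of $Y_{n+1}^{n+m}$. Let $Q_a$ and $Q'_a$ be its laws given, in addition, $S_0=a$ and $S_0\ne a$. In nats, the conditional mutual information is $\sum_ar_aD(Q_a\|Q)$. Terms with $r_a\in\{0,1\}$ vanish, so assume $0<r_a<1$.

We have $Q_a/Q\le1/r_a$. For $0\le t\le1/r_a$,
$$t\ln t-t+1\le|t-1|\ln(e/r_a).$$
Let $q^a$ be $\pi$ conditioned on the state being different from $a$, and let $\delta_a=\|(e_a)_w-(q^a)_w\|_*$. Then
$$\begin{aligned}
r_aD(Q_a\|Q)&\le r_a\ln(e/r_a)\,\|Q_a-Q\|_1\\
&\overset{(a)}{\le}r_a\ln(e/r_a)\,(1-r_a)\,\delta_a\\
&\overset{(b)}{\le}\frac{2\sqrt2}{\sqrt e}\sqrt{r_a(1-r_a)\,\delta_a}.
\end{aligned}$$
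Here, (a) uses $Q_a-Q=(1-r_a)(Q_a-Q'_a)$ and Lemma 1, and (b) uses $\sqrt r\ln(e/r)\le2/\sqrt e$ and $\delta_a\le2$.

Next,
$$P_\pi(w)\sqrt{r_a(1-r_a)}=\sqrt{\pi_a(1-\pi_a)P_a(w)P_{q^a}(w)}.$$
Averaging over $w$ and converting to bits yields
$$I(S_0;Y_{n+1}^{n+m}\mid Y_1^n)\le\frac{2\sqrt2}{\sqrt e\,\ln2}\,K_n\sum_a\sqrt{\pi_a}\le\frac52\sqrt d\,K_n .$$
Let $m\to\infty$. ∎

## Appendix B. Extension to the Controlled Case

Suppose that the matrices used at each step may depend on the earlier outputs. Now $M_w$ is the product of the matrices encountered along $w$. For $0<\gamma\le1$, call such a system *$\gamma$-observable* if, after every history, the current matrices satisfy
$$\sum_y|xM_y\mathbf 1|\ge\gamma\|x\|_1\qquad\text{whenever }x\mathbf 1=0. \tag{16}$$

**Theorem 13.** *In a $\gamma$-observable system, let $p,q$ be probability vectors with $p\le Aq$ entrywise. Then*
$$\sum_{|w|=n}P_p(w)\,\|p_w-q_w\|_1\le3\sqrt{2A}\;2^{-\gamma^2n/2^{13}}.$$

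*Proof:* In Section IV, replace $\mathcal N$ with $\{0\}$ and $\|\cdot\|_*$ with $\|\cdot\|_1$, and take $k=1$. Let the supremum defining $K_n$ also range over all $\gamma$-observable systems with the given states and alphabet.

Lemma 3 and Proposition 4 use time invariance only to identify what follows a history as another system of the same kind. This remains true here, and (16) replaces Definition 1. Their proofs, and hence the first bound in (6), are unchanged.

Finally, $P_p(w)\le\sqrt{A\,P_p(w)P_q(w)}$ and $\|p_w-q_w\|_1\le\sqrt{2\|p_w-q_w\|_1}$. The sum is thus at most $\sqrt{2A}\,K_n$. ∎

Consider a partially observable Markov decision process under any policy. State $a$ emits observation $o$ with probability $O(a,o)$. The policy chooses action $i$ with a probability $\rho_i$ that depends on $o$ and the history. The state then moves according to a stochastic matrix $T_i$. Take
$$y=(o,i),\qquad M_y=\rho_i\operatorname{diag}(O(\cdot,o))\,T_i.$$
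The left side of (16) equals $\|xO\|_1$, so (16) is the observability condition of [9]. Take $q$ uniform and $A=d$. A belief computed from only the last $O(\gamma^{-2}\log(d/\varepsilon))$ steps is then within $\varepsilon$ of the true belief, in expected $\ell_1$ distance.

## Appendix C. Auxiliary Proofs for Section V

*Proof of Lemma 6:* Let $T=t\cdot v$ be a reachable set of maximum size. Let $R$ be reachable and let $A\subseteq R$ be nonempty. By irreducibility, there is a word $u$ with $t\in A\cdot u$. Then $T\subseteq A\cdot uv\subseteq R\cdot uv$. The last set is reachable, so maximality gives
$$A\cdot uv=R\cdot uv=T. \tag{17}$$
Taking $A=\{a\}$ proves part 1.

Start with this word $z$. Suppose some $b\in R$ has $\emptyset\ne b\cdot z\ne T$. Apply (17) to the subset $b\cdot z$ of $T$, and append the resulting word to $z$. Now $b$ has image $T$, and every state that had image $T$ still does. The image of $R$ is also still $T$. After at most $d$ such steps, the word merges $R$ and satisfies $a\cdot z=T$.

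There are finitely many pairs $(R,a)$, so these words have lengths at most some $\ell\geq1$. Extend each to length $\ell$ by a word $u'$ with $T\cdot u'\ne\emptyset$. Such a word exists because $\sum_yM_y$ is stochastic. Every nonempty image is then $T\cdot u'$, which proves part 2. ∎

*Proof of Lemma 7:* Let $\beta_i(b)$ be the probability that state $b$ emits the part of $w$ that follows segment $i$. Given the output $w$, the states at the segment boundaries form a Markov chain with kernels
$$\Gamma_i(b,b')=\frac{M_{z_i}(b,b')\,\beta_i(b')}{\beta_{i-1}(b)},$$
defined for $b\in R_{i-1}$ with $\beta_{i-1}(b)>0$. These kernels do not depend on the initial state. The remainder of $w$ contributes one more stochastic kernel.

Suppose $z_i$ merges $R_{i-1}$. For every such $b$, we then have $\eta\le M_{z_i}(b,b')\le1$ for $b'\in R_i$, and $M_{z_i}(b,b')=0$ otherwise. Hence
$$\Gamma_i(b,b')\ge\eta\,\frac{\beta_i(b')}{\sum_{b''\in R_i}\beta_i(b'')},\qquad b'\in R_i .$$
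So $\Gamma_i$ is a mixture, with weights $\eta$ and $1-\eta$, of a stochastic kernel with identical rows and another stochastic kernel.

Expand the product of all the kernels. Every term that contains a factor with identical rows itself has identical rows. The one remaining term has weight $\tau(R,w)$. ∎
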